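\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\let\hat\widehat
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\HRule}{\noindent\rule{\linewidth}{0.4mm}}

\title{The Elementary Geometry of Filament Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the estimation of a planar curve from points observed with bounded
noise. Genovese, Perone-Pacifico, Verdinelli and Wasserman identified the curve
with the medial axis of the support of the data, turned boundary estimators into
curve estimators, and gave rates of convergence. We derive these results, by
short self-contained arguments, from the fact that a small circle cannot meet the
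curve three times. We also show that one of the original theorems needs
repair, chiefly for curves with endpoints. For such curves we recover the
stated rate by changing a tuning parameter.
\end{abstract}

\tableofcontents

\section{Introduction}

A filament is a curve that is seen only through a cloud of points scattered
around it. The data are
\begin{equation}\label{eq:model}
Y_i=f(U_i)+\xi_i,\qquad i=1,\dots,n,
\end{equation}
where $f:[0,1]\to\mathbb{R}^2$, the positions $U_i$ are hidden, and the errors
satisfy $\norm{\xi_i}\le\sigma$ for an unknown $\sigma>0$. The target is the set
$\Gamma=f([0,1])$. \citet{GPVW}, henceforth GPVW, recover $\Gamma$ from the
boundary of the support $S$ of the data. Their main result consists of their
Theorems 3, 9 and 10 (we use the numbering of the arXiv version). This paper gives
a simpler proof.

Several lines of work bear on the problem. These include: sets of positive reach
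\citep{Federer}; thickness of curves \citep{GM}; support estimation by unions of
balls \citep{DW,CRC} and by rolling balls \citep{Walther,RC}; and estimation of
medial axes \citep{CLP,Aaron}. The closest later work we know is \citet{ACC}, who
treat tubes around general sets of positive reach. Their analysis of the union of
balls assumes a density bounded away from zero, which fails under
\eqref{eq:model}. It draws on Federer's theory, on the rolling conditions of
\citet{CFP}, and on the boundary theorem of \citet{CRC}. We use none of these
results. Beyond calculus and elementary probability we need only the Jordan curve
theorem, and that only for the second of the two estimators.

The proof has two ingredients:
\begin{enumerate}
\item Every point of $S$ lies on a ray along which the distance to $\Gamma$ grows
at unit speed.
\item It is enough for the sample to cover a tube slightly thinner than $S$.
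\end{enumerate}

\medskip
{\em Motivation.}
The original argument cuts $S$ into disjoint fibers and end caps, checks that $S$
is standard and partly expandable, adapts the proof of \citet{CRC}, and uses five
further lemmas on projections onto the boundary curves. All of this can be
avoided. Doing so also exposes the effect of the endpoints on the rate.

\medskip
{\em Summary of Results.}
Let $r_n=(\log n/n)^{1/(2+\alpha)}$, where $\alpha$ is the noise exponent of
Section \ref{sec:model}. Under the assumptions of that section we prove the
following.
\begin{enumerate}
\item $\Gamma$ is the medial axis of $S$ (Theorem \ref{thm:axis}; Theorem 3 of GPVW).
\item A boundary error of $\epsilon$ gives the EDT estimator an error of at most
$4\epsilon$, and this estimator attains the rate $r_n$ (Theorem \ref{thm:edt};
Theorem 9 of GPVW).
\item The medial estimator lies within $2\epsilon$ of $\Gamma$, has Hausdorff
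error $O(\sqrt\epsilon)$, and attains the rate $\sqrt{r_n}$ (Theorem
\ref{thm:medial}; Theorem 10 of GPVW).
\end{enumerate}
Theorem 9 of GPVW is not true exactly as printed, and our version differs in three
ways. The support estimate must lie on the correct side of the estimated boundary.
The constant in the tolerance $\epsilon$ must depend on the model. For a curve
with endpoints, we reach the rate $r_n$ with balls of fixed radius, because balls
with radius of order $r_n$ do not reach it. Section \ref{sec:examples} gives a
counterexample for each point. All proofs are collected in Section \ref{sec:supp}.

\medskip
{\em Notation.}
We write $B(x,r)$ for a closed ball, $d(x,A)$ for the distance from a point to a
set, $A\oplus r=\bigcup_{x\in A}B(x,r)$, and $d_H$ for Hausdorff distance. We put
\[
\rho(y)=d(y,\Gamma),\qquad S_\tau=\Gamma\oplus\tau=\{\rho\le\tau\},\qquad S=S_\sigma .
\]
The letter $c$ stands for a positive constant that may depend on the model and may
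change from line to line. ``Eventually'' means with probability one, for all
large $n$.

\section{The Model}\label{sec:model}

The curve $f$ is differentiable with constant speed $\ell>0$. It is either
\emph{open}, meaning injective, with \emph{endpoints} $f(0)$ and $f(1)$; or
\emph{closed}, meaning injective on $[0,1)$ with $f(0)=f(1)$ and $f'(0)=f'(1)$.
A unit vector $v$ is \emph{normal} at $f(u)$ if $\ip{v}{f'(u)}=0$.

The \emph{thickness} $\Delta$ \citep{GM} is the infimum of the circumradii of
triples of distinct points of $\Gamma$, a collinear triple having radius $\infty$.
We suppose $\Delta>0$ and set
\[
R=\Delta\ \text{ if $f$ is closed},\qquad
R=\min\{\Delta,\ \norm{f(1)-f(0)}/2\}\ \text{ if $f$ is open}.
\]
Thickness enters the proofs only through the next lemma.

\begin{lemma}\label{lem:ray}
Let $p\in\Gamma$ and let $v$ be a unit vector.
\begin{enumerate}
\item If $v$ is normal at $p$ then, for all $x\in\Gamma$ and $t\ge0$,
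\begin{equation}\label{eq:key}
\Bigl(1-\frac t\Delta\Bigr)\norm{x-p}^2\ \le\ \norm{p+tv-x}^2-t^2\ \le\
\Bigl(1+\frac t\Delta\Bigr)\norm{x-p}^2 .
\end{equation}
In particular, $\rho(p+tv)=t$ for $0\le t<\Delta$.
\item If $p$ is an endpoint and $v$ makes an obtuse angle with the direction in
which $\Gamma$ leaves $p$, then $\rho(p+tv)=t$ for $0\le t<R$.
\end{enumerate}
Moreover, if $p$ is a point of $\Gamma$ nearest to $y$, then $y=p+\rho(y)v$ with
$v$ of one of these two kinds.
\end{lemma}

We call $t\mapsto p+tv$, $0\le t<R$, a \emph{ray} of $y$. Part 1 is the
tangent-circle limit of \citet{GM}. For sets of positive reach, the ray property
goes back to \citet[Theorem 4.8]{Federer}. Here it comes directly from the
three-point definition, endpoints included, so there is no need to compare
thickness with reach.

The $U_i$ are i.i.d., as are the $\xi_i$, and the two sequences are independent.
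Our assumptions are:
\begin{description}
\item[(A1)] $U_i$ has a density $h\ge c$ on $[0,1]$.
\item[(A2)] $\xi_i$ has a density $\phi$ that vanishes outside $B(0,\sigma)$, and
$\phi(x)\ge c(\sigma-\norm x)^\beta$ for $\norm x<\sigma$, where $0\le\beta<\infty$.
\item[(A3)] $\sigma<R$.
\end{description}
These follow from (A1)--(A3) of GPVW. (They also admit $\beta=\infty$, for which
their rates are vacuous.) The noise need not be symmetric or monotone.

Let $Q$ be the law of $Y_i$. Its support is $S$ and its density is
$q(y)=\int\phi(y-f(u))h(u)\,du$. Define
\[
\alpha=\beta+\tfrac12,\qquad
\gamma=\alpha\ \text{ if $f$ is closed},\qquad
\gamma=\alpha+\tfrac12\ \text{ if $f$ is open}.
\]

\begin{lemma}\label{lem:density}
If $\rho(y)<\sigma$ then $q(y)\ge c(\sigma-\rho(y))^\gamma$. The exponent can be
taken to be $\alpha$ whenever $y$ has a nearest point on $\Gamma$ that is not an
endpoint.
\end{lemma}

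The exponent $\alpha$, and the reason for it, are from Lemma 1 of GPVW. That lemma
asserts the exponent $\alpha$ beyond the endpoints as well, where it fails.

\section{Estimation}

We first describe $\Gamma$ in terms of $\partial S$, and then estimate
$\partial S$.

\subsection{The Geometry of the Support}

The \emph{medial axis} $M(S)$ is the closure of the set of $y\in S$ having at
least two nearest points on $\partial S$. The \emph{Euclidean distance transform}
(EDT) is $\Lambda(y)=d(y,\partial S)$.

\begin{theorem}\label{thm:axis}
\leavevmode
\begin{enumerate}
\item If $\sigma<\Delta$, with or without {\rm(A3)}, then $\Gamma\subset M(S)$.
\item If $\sigma<R$, then $\Gamma=M(S)$ and
\begin{equation}\label{eq:edt}
\Lambda(y)=\sigma-\rho(y)\qquad\text{for all }y\in S.
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Estimating the Boundary}

We use the union of balls of \citet{DW},
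\begin{equation}\label{eq:union}
\hat S=\bigcup_{i=1}^nB(Y_i,\lambda_n),
\end{equation}
with one of two choices for the radius $\lambda_n$. Each choice comes with an
error level $\epsilon_n$ and a tube radius $\tau$.
\begin{description}
\item[Shrinking balls.] $\lambda_n=C(\log n/n)^{1/(2+\gamma)}$ for any $C>0$,
\ $\epsilon_n=K(\log n/n)^{1/(2+\gamma)}$, and $\tau=\sigma$. Here $K\ge C$ and
$C^2K^\gamma\ge A$.
\item[Fixed balls.] $\lambda_n=\lambda\in(0,R-\sigma)$,
\ $\epsilon_n=K(\log n/n)^{1/(3/2+\gamma)}$, and $\tau=\sigma+\lambda$. Here
$K\ge A$.
\end{description}
The constant $A$ is supplied by the next lemma. With shrinking balls, one may take
$\epsilon_n=\lambda_n$ once $C$ is large enough.

\begin{lemma}\label{lem:cover}
There is an $A$, depending only on the model and, for fixed balls, on $\lambda$,
such that eventually
\[
d_H(S_\tau,\hat S)\le\epsilon_n\qquad\text{and}\qquad
d_H(\partial S_\tau,\partial\hat S)\le\epsilon_n .
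\]
\end{lemma}

Fixed balls estimate a tube wider than $S$. This is harmless, since the wider tube
has the same axis. The gain from a fixed radius is known from \citet{Walther} and
\citet{RC}.

\subsection{From the Boundary to the Filament}

Both estimators below are due to GPVW. The first keeps the points at which the
estimated EDT is nearly maximal.

\HRule
\begin{center}\underline{\sf The EDT Estimator}\end{center}

{\sc Input}: nonempty compact estimates $\hat S$ of $S$ and $D$ of $\partial S$;
a tolerance $\epsilon>0$.

{\sc Output}: a set $\hat\Gamma$.

{\sc Algorithm}:
\begin{enumerate}
\item Put $\hat\Lambda(y)=d(y,D)$ and $\hat\sigma=\max_{\hat S}\hat\Lambda$.
\item Return $\hat\Gamma=\{y\in\hat S:\ \hat\Lambda(y)\ge\hat\sigma-2\epsilon\}$.
\end{enumerate}
\HRule

\begin{theorem}\label{thm:edt}
Let $\hat\Gamma$ be the output of the EDT algorithm.
\begin{enumerate}
\item Suppose that $d_H(\partial S,D)\le\epsilon$ and
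\begin{equation}\label{eq:side}
\Gamma\subset\hat S,\qquad\hat\Gamma\subset S .
\end{equation}
Then $|\hat\sigma-\sigma|\le\epsilon$ and
$\Gamma\subset\hat\Gamma\subset\Gamma\oplus4\epsilon$, so that
$d_H(\Gamma,\hat\Gamma)\le4\epsilon$. Condition \eqref{eq:side} is automatic when
$D=\partial\hat S$, $d_H(S,\hat S)\le\epsilon$ and $5\epsilon<\sigma$.
\item Take $\hat S$ as in \eqref{eq:union}, with either choice of radius,
$D=\partial\hat S$ and $\epsilon=\epsilon_n$. Then
$d_H(\Gamma,\hat\Gamma)\le4\epsilon_n$ eventually. In particular, the error is
$O(r_n)$ for closed curves with shrinking balls, and for all curves with fixed
balls.
\end{enumerate}
\end{theorem}

The proof in GPVW uses \eqref{eq:side} tacitly. When $4\epsilon\le\sigma$ it is
implied by the conclusion, so it is the weakest condition one can add.

For the second estimator, let $f$ be closed, as in Theorem 10 of GPVW. Write
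$\partial S_0$ and $\partial S_1$ for the parts of $\partial S$ on the two sides of
$\Gamma$, in either order.

\HRule
\begin{center}\underline{\sf The Medial Estimator}\end{center}

{\sc Input}: nonempty compact estimates $D_0$ of $\partial S_0$ and $D_1$ of
$\partial S_1$.

{\sc Output}: a set $\hat\Gamma$.

{\sc Algorithm}:
\begin{enumerate}
\item Match each $y\in D_0$ with a nearest point $z(y)$ of $D_1$.
\item Return $\hat\Gamma=\{(y+z(y))/2:\ y\in D_0\}$.
\end{enumerate}
\HRule

\begin{theorem}\label{thm:medial}
Let $f$ be closed and let $\hat\Gamma$ be the output of the medial algorithm.
\begin{enumerate}
\item If $d_H(\partial S_i,D_i)\le\epsilon<(\Delta-\sigma)/2$ for $i=0,1$, then
\[
\hat\Gamma\subset\Gamma\oplus2\epsilon\qquad\text{and}\qquad
d_H(\Gamma,\hat\Gamma)\le3\Delta\sqrt{\frac{2\epsilon}{\Delta-\sigma}} .
\]
\item Take $\hat S$ as in \eqref{eq:union} with $\lambda_n=Cr_n$, for any $C>0$.
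Eventually $\partial\hat S\oplus\sqrt{r_n}$ has two connected components. If
$D_0,D_1$ are the parts of $\partial\hat S$ that they contain, then
$d_H(\Gamma,\hat\Gamma)=O(\sqrt{r_n})$ with probability one.
\end{enumerate}
\end{theorem}

When $\partial\hat S$ is a pair of curves, as in GPVW, these curves are $D_0$ and
$D_1$. We do not need to know whether that is the case.

\section{Examples}\label{sec:examples}

We give three examples, one for each difference between Theorem \ref{thm:edt} and
Theorem 9 of GPVW. They play no part in the proofs of the results above.

For the first, let $\Gamma$ be a circle and let $\hat S=\partial S\oplus\epsilon$
with $\epsilon$ small. Then $d_H(\partial S,\partial\hat S)=\epsilon$, but every
point of $\hat S$, and hence of the EDT estimator, is at distance at least
$\sigma-\epsilon$ from $\Gamma$. So \eqref{eq:side} cannot be dropped.

The other two concern balls with radius of order $r_n$.

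\begin{proposition}\label{prop:examples}
Let $\phi(x)\propto(\sigma-\norm x)^\beta$ on $B(0,\sigma)$ and fix any $C,K>0$.
Let $\hat\Gamma$ be the EDT estimator built from \eqref{eq:union} with
$\lambda_n=Cr_n$, $D=\partial\hat S$ and $\epsilon=Kr_n$. Then
$d_H(\Gamma,\hat\Gamma)/r_n\to\infty$ in probability in both of the following cases.
\begin{enumerate}
\item $f$ is open, {\rm(A3)} holds, $h\equiv1$, and some $p_0\in\Gamma$ is farther
than $2\sigma$ from both endpoints.
\item $\Gamma$ is the unit circle, $\sigma=1/2$, $h=2-\eta$ on $[0,1/2]$ and
$h=\eta$ on $(1/2,1]$, where $\eta>0$ is small enough in terms of $C$, $K$ and
$\beta$.
\end{enumerate}
\end{proposition}

Both cases occur under the assumptions of GPVW; for the first, take several periods
of a sine wave and a small $\sigma$. Case 1 shows that no choice of constants gives
their estimator the rate $r_n$ for open curves. Case 2 shows that their numerical
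condition $C>\sqrt{8/\pi}$ is not enough if the tolerance is set equal to the
radius of the balls.

\section{Discussion}

Three changes account for the shorter proof. First, we follow one ray at a time
and never ask how the rays fit together. This replaces the decomposition into
fibers and caps, and the case analysis built on it (Lemmas 2 and 4 of GPVW).
Second, we cover an inner tube. The small balls in the covering argument then lie
wholly inside $S$, and the rays locate the estimated boundary, so their Lemmas 6
and 7 are not needed. Third, we locate a fitted midpoint by applying
\eqref{eq:key} to a nearby point of $\Gamma$, without studying projections onto the
boundary curves. One line then replaces their Lemmas 16--20. The passage from
\eqref{eq:edt} to the bound $4\epsilon$ was already short, and we have kept their
calculation.

We have not treated the curve extraction and decluttering procedures of GPVW, or
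their extension of the medial estimator to open curves. We make no claim that the
rates are optimal. Choosing $K$ and $\lambda$ from the data is a separate problem.

\section{Supplementary Material}\label{sec:supp}

\subsection{Proofs}

\begin{proof}[\bf Proof of Lemma \ref{lem:ray}]
{\em 1.} We may assume $x\ne p$. For a third point $p'\in\Gamma$, the law of sines
gives $\sin\angle xpp'\le\norm{x-p'}/(2\Delta)$. As $p'\to p$ along the curve, the
left side tends to $|\ip{x-p}{v}|/\norm{x-p}$. Hence
$2|\ip{x-p}{v}|\le\norm{x-p}^2/\Delta$. Since
\[
\norm{p+tv-x}^2-t^2=\norm{x-p}^2-2t\ip{x-p}{v},
\]
this gives \eqref{eq:key}.

{\em 2.} Say $p=f(0)$, so that $\ip{v}{f'(0)}<0$. For $0<t<R$ let
$g(u)=\norm{f(u)-p-tv}^2-t^2$. Then $g(0)=0$ and $g'(0)>0$. Also $g(1)>0$, because
$\norm{f(1)-p}>2t$. If $g$ took a negative value it would have two more zeros, and
a circle of radius $t<\Delta$ would contain three points of $\Gamma$. So $g\ge0$,
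that is, $\rho(p+tv)=t$.

For the last assertion, take $v$ normal if $y=p$. Otherwise take
$v=(y-p)/\norm{y-p}$ and use the first-order condition for a minimum of
$\norm{y-f(u)}^2$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:density}]
Let $t=\sigma-\rho(y)\in(0,\sigma]$ and let $f(u_0)$ be nearest to $y$. By (A1) and
(A2), $q(y)$ is at least $ct^\beta$ times the measure of
\[
I=\{u\in[0,1]:\ \norm{y-f(u)}\le\sigma-t/2\}.
\]
By the triangle inequality, $I$ contains every $u\in[0,1]$ with
$\ell|u-u_0|\le t/2$, so its measure is at least $ct$. If $f(u_0)$ is not an
endpoint and $\ell^2|u-u_0|^2\le\sigma t/8$, then \eqref{eq:key} gives
\[
\norm{y-f(u)}^2\le(\sigma-t)^2+\sigma t/4\le(\sigma-t/2)^2 .
\]
In that case $I$ has measure at least $c\sqrt t$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:axis}]
The function $\rho$ is 1-Lipschitz and equals $\sigma$ on $\partial S$. Hence
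$\Lambda\ge\sigma-\rho$.

{\em 1.} Let $v$ be normal at $p\in\Gamma$. Since $\rho(p\pm tv)=t$ for
$0\le t<\Delta$, both points $p\pm\sigma v$ lie on $\partial S$. They are nearest
to $p$ because $\Lambda(p)\ge\sigma$.

{\em 2.} Let $y\in S$ have ray $p+tv$. The point $p+\sigma v$ lies on $\partial S$,
at distance $\sigma-\rho(y)$ from $y$. This proves \eqref{eq:edt}. If $b$ is any
point of $\partial S$ nearest to $y$, then
\[
\sigma=\rho(b)\le\norm{b-p}\le\norm{b-y}+\norm{y-p}=\sigma .
\]
For $y\ne p$, equality in the triangle inequality forces $b=p+\sigma v$. So only
points of the closed set $\Gamma$ can have two nearest boundary points.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:cover}]
Write $\epsilon=\epsilon_n$ and let $n$ be so large that
$\epsilon<\min\{\tau,R-\tau\}$. It suffices to show that eventually
\begin{equation}\label{eq:sandwich}
S_{\tau-\epsilon}\subset\hat S\subset S_{\tau+\epsilon}.
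\end{equation}
Indeed, \eqref{eq:sandwich} gives $d_H(S_\tau,\hat S)\le\epsilon$. It also gives
$|\rho-\tau|\le\epsilon$ on $\partial\hat S$, so each point of $\partial\hat S$ is
within $\epsilon$ of the point $p+\tau v\in\partial S_\tau$ on its ray. Conversely,
a ray of a point of $\partial S_\tau$ is in $\hat S$ at $t=\tau-\epsilon$ and
outside $\hat S$ for $t>\tau+\epsilon$, so it meets $\partial\hat S$ within
$\epsilon$ of that point.

The second inclusion in \eqref{eq:sandwich} holds because each $Y_i\in S$. For the
first we use the usual net argument. Put $W=S_{\tau-\epsilon}$ and suppose that,
for some $\delta\ge n^{-1/2}$,
\begin{equation}\label{eq:mass}
Q\bigl(B(z,\lambda_n-\delta)\bigr)\ge\frac{3\log n}{n}\qquad\text{for all }z\in W.
\end{equation}
Take a $\delta$-net of $W$ with $O(n)$ points. Except with probability
$O(n\cdot n^{-3})$, every net point has an observation within $\lambda_n-\delta$,
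and then $W\subset\hat S$. By the Borel--Cantelli lemma, it remains to check
\eqref{eq:mass} for large $n$.

{\em Shrinking balls.} Take $\delta=\lambda_n/2$. On $B(z,\lambda_n/2)$ we have
$\rho\le\sigma-\epsilon/2$. By Lemma \ref{lem:density} this ball has mass at least
$c\lambda_n^2\epsilon^\gamma=cC^2K^\gamma\log n/n$. Put $A=3/c$.

{\em Fixed balls.} Take $\delta=\epsilon/4$ and let $p\in\Gamma$ be nearest to $z$.
The radii of $B(z,\lambda-\delta)$ and $B(p,\sigma-\delta)$ add up to at least
$\norm{z-p}+\epsilon/2$. The area of their intersection is smallest in the case of
equality, when it is a lens of width $\epsilon/2$ and height at least
$c\sqrt\epsilon$. So the area is at least $c\epsilon^{3/2}$. On the intersection
$q\ge c\epsilon^\gamma$, so its mass is at least $cK^{3/2+\gamma}\log n/n$. This
gives \eqref{eq:mass} for large $K$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:edt}]
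{\em 1.} The triangle inequality gives $|\hat\Lambda-\Lambda|\le\epsilon$
everywhere, and $\Lambda=\sigma-\rho$ on $S$. Thus $\hat\sigma\ge\sigma-\epsilon$
because $\Gamma\subset\hat S$, and $\hat\sigma\le\sigma+\epsilon$ because the
maximum is attained in $\hat\Gamma\subset S$. For $p\in\Gamma$ and
$y\in\hat\Gamma$ we then have
\[
\hat\Lambda(p)\ge\sigma-\epsilon\ge\hat\sigma-2\epsilon,\qquad
\sigma-\rho(y)\ge\hat\Lambda(y)-\epsilon\ge\hat\sigma-3\epsilon\ge\sigma-4\epsilon .
\]
These are the two inclusions.

Now suppose that $D=\partial\hat S$, $d_H(S,\hat S)\le\epsilon$ and
$5\epsilon<\sigma$. For $p\in\Gamma$, the ball $B(p,\epsilon)$ meets $\hat S$, and
it misses $\partial\hat S$ since $\hat\Lambda(p)\ge\sigma-\epsilon>\epsilon$. So
$p\in\hat S$, and $\hat\sigma\ge\sigma-\epsilon$. If $y\in\hat S\setminus S$ then
$\Lambda(y)=d(y,S)\le\epsilon$, so
$\hat\Lambda(y)\le2\epsilon<\hat\sigma-2\epsilon$ and $y\notin\hat\Gamma$. This
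proves \eqref{eq:side}.

{\em 2.} Part 1 uses nothing about $\sigma$ except $0<\sigma<R$. Apply it to
$S_\tau$, using Lemma \ref{lem:cover}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:medial}]
By the Jordan curve theorem, $\mathbb{R}^2\setminus\Gamma$ has two components, each
with boundary $\Gamma$. Let $s$ be the signed distance to $\Gamma$, with the sign
chosen so that $\partial S_0=\{s=\sigma\}$ and $\partial S_1=\{s=-\sigma\}$. It is
1-Lipschitz, because a segment from one side to the other meets $\Gamma$.

Each $p\in\Gamma$ is a limit of points from either side. Following their rays to
$t=\sigma$ and passing to a subsequence, we find a point of each $\partial S_i$ at
distance $\sigma$ from $p$. By Lemma \ref{lem:ray} these two points are
$p\pm\sigma v$ with $v$ normal. Call them $b_0(p)\in\partial S_0$ and
$b_1(p)\in\partial S_1$. Every point of $\partial S_i$ is $b_i(p)$ for its nearest
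point $p\in\Gamma$.

{\em 1.} Consider $y\in D_0$ and $p\in\Gamma$ with $\norm{y-b_0(p)}\le\epsilon$.
Every $y\in D_0$, and every $p\in\Gamma$, belongs to such a pair. Let $z=z(y)$ and
$\mu=(y+z)/2$. Since $D_1$ has a point within $\epsilon$ of $b_1(p)$, we have
$\norm{y-z}\le2\sigma+2\epsilon$. So $\mu$ is within $\sigma+\epsilon$ of both $y$
and $z$, and
\[
-2\epsilon\le s(y)-(\sigma+\epsilon)\le s(\mu)\le s(z)+(\sigma+\epsilon)\le2\epsilon .
\]
Hence $\norm{x-\mu}\le2\epsilon$ for some $x\in\Gamma$, which is the first claim.
Next, $\norm{x-b_0(p)}\le\sigma+4\epsilon$, so \eqref{eq:key} with $t=\sigma$ gives
\[
(1-\sigma/\Delta)\norm{x-p}^2\le(\sigma+4\epsilon)^2-\sigma^2
=8\epsilon(\sigma+2\epsilon)\le8\epsilon\Delta .
\]
Therefore
$\norm{\mu-p}\le2\epsilon+2\Delta\sqrt{2\epsilon/(\Delta-\sigma)}
\le3\Delta\sqrt{2\epsilon/(\Delta-\sigma)}$, which is the second.

{\em 2.} By Lemma \ref{lem:cover}, for some $K$ we eventually have
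$d_H(\partial S,\partial\hat S)\le Kr_n<\sigma$. Split $\partial\hat S$ into $D_0$
and $D_1$ by the sign of $s$. Then $d_H(\partial S_i,D_i)\le Kr_n$ and part 1
applies. It remains to see that this is the split in the statement. The map $b_i$
has the compact graph $\{(p,b)\in\Gamma\times\partial S_i:\norm{b-p}=\sigma\}$, so
it is continuous and $\partial S_i$ is connected. For large $n$, the set
$D_i\oplus\sqrt{r_n}$ contains $\partial S_i$ and is a union of balls that meet
$\partial S_i$, so it is connected too. The two sets are compact and, for large
$n$, lie on opposite sides of $\Gamma$.
\end{proof}

\subsection{Details for the Examples}

\begin{proof}[\bf Proof of Proposition \ref{prop:examples}]
In case 2 take $\eta\le1$ and put $p_0=f(1/4)$; no constant below depends on
$\eta$. In both cases $q\ge c(\sigma-\rho)^\alpha$ on $B(p_0,\sigma)$. This follows
from Lemma \ref{lem:density}, because the part of $\Gamma$ within $2\sigma$ of
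$p_0$ contains no endpoint and has $h\ge1$. The net argument of Lemma
\ref{lem:cover}, applied to $W=B(p_0,\sigma-K_0r_n)$ with $K_0$ large, shows that
eventually $W\subset\hat S$ and so $\hat\sigma\ge\sigma-K_0r_n$. With
$K_1=K_0+2K$, it follows that eventually
\begin{equation}\label{eq:ball}
B(y,\sigma-K_1r_n)\subset\hat S\qquad\text{for all }y\in\hat\Gamma .
\end{equation}
Fix $L>0$ and let $E_n$ be the event that \eqref{eq:ball} holds and
$d_H(\Gamma,\hat\Gamma)\le Lr_n$. We show that $\mathbb{P}(E_n)\to0$.

{\em 1.} Let $T=f'(0)/\ell$ and $b=f(0)-\sigma T$. On $E_n$, some observation lies
within $t=(K_1+L+C)r_n$ of $b$. Now $\norm{Y_i-b}\le t$ forces
$\norm{f(U_i)-b}\le\sigma+t$. By part 2 of Lemma \ref{lem:ray}, used with a radius
in $(\sigma,R)$, the only point of $\Gamma$ in $B(b,\sigma)$ is $f(0)$. So $U_i$ is
small when $t$ is, and then
\[
\sigma+t\ge\ip{f(U_i)-b}{T}\ge\sigma+\ell U_i/2 .
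\]
Thus $U_i\le2t/\ell$. Given $U_i$, the error $\xi_i$ must fall in a disc of radius
$t$ whose points have norm at least $\sigma-t$, and there $\phi=O(t^\beta)$. Hence
$\mathbb{P}(E_n)=O(nt^{3+\beta})=O(\sqrt{r_n}\log n)\to0$.

{\em 2.} Work on $E_n$ with $n$ large, and let $y\in\hat\Gamma$. Since
$\hat S\subset S_{\sigma+Cr_n}$, following the ray of $y$ across the ball in
\eqref{eq:ball} gives $\rho(y)\le(K_1+C)r_n$. So the point $x\in\Gamma$ nearest to
$y$ satisfies $B(x,\sigma-K_2r_n)\subset\hat S$, where $K_2=2K_1+C$ does not depend
on $L$. Every $p\in\Gamma$ is within $2Lr_n$ of such an $x$. If $v$ is the outer
normal at $p$ and $t=\sigma-(K_2+1)r_n$, then \eqref{eq:key} gives
\[
\norm{p+tv-x}^2\le t^2+8L^2r_n^2\le(\sigma-K_2r_n)^2 .
\]
Thus $\hat S$ contains the whole circle of radius $1+t$ concentric with $\Gamma$.

Center $m\ge c/r_n$ disjoint balls of radius $Cr_n$ on this circle, at polar angles
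within $\pi/6$ of that of $f(3/4)$. Let $Z$ be the number of them that contain no
observation. Then $Z=0$ on $E_n$. For $w$ in one of these balls,
$\sigma-\rho(w)=O(r_n)$. By \eqref{eq:key}, only an arc of length $O(\sqrt{r_n})$
contributes to $q(w)$, and on this arc $h=\eta$ and $\phi=O(r_n^\beta)$. So the
$j$th ball has mass $\theta_j\le K_3\eta\log n/n$, with $K_3$ free of $L$ and
$\eta$. Since $(1-\theta_j-\theta_k)^n\le(1-\theta_j)^n(1-\theta_k)^n$, we have
$\operatorname{Var}Z\le\mathbb{E}Z$. By Chebyshev's inequality,
\[
\mathbb{P}(Z=0)\le1/\mathbb{E}Z\le n^{2K_3\eta}/m ,
\]
which tends to zero if $2K_3\eta<1/(2+\alpha)$.
\end{proof}

\end{document}
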